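# A short proof of the Aubel–Bölcskei bounds for ESPRIT and the matrix pencil method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aubel and Bölcskei gave deterministic error bounds for ESPRIT and for the matrix pencil method, applied to sums of damped exponentials. We derive both bounds, with their exact constants, from one unconditional inequality for the truncated SVD and one least-squares identity. The inequality follows in a single display from the best-approximation property of the SVD. We need no sin Θ theorem, no spectral gap estimate and no perturbation theory for pencils. The resulting bounds are stronger than the original ones. An independent appendix gives a short proof of the companion estimate for Vandermonde matrices.

## 1. The theorem

We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $M^\dagger$ for the pseudoinverse. The $K$-th largest singular value of $M$ is $\sigma(M)$, and $\kappa(M)=\|M\|/\sigma(M)$.

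We observe
$$\tilde x_j=\sum_{k=1}^K\alpha_kz_k^j+e_j,\qquad 0\le j<N.$$
The nodes $z_k$ are distinct, with $0<|z_k|\le1$. The weights $\alpha_k$ are nonzero, and the noise $e\in\mathbb C^N$ is arbitrary. Let $\alpha_{\min},\alpha_{\max}$ be the extreme values of $|\alpha_k|$, and put
$$A_{\min}=\min_k|z_k|,\qquad Z=\operatorname{diag}(z_k),\qquad V_m=(z_k^j)_{0\le j<m,\ 1\le k\le K}.$$
The matrix $V_m$ has rank $K$ for $m\ge K$.

Fix $L$ with $K\le L\le N-K$. Put $n=N-L+1$ for ESPRIT and $n=N-L$ for the matrix pencil method (MP). Form the Hankel matrix
$$Y=(\tilde x_{i+j})_{0\le i<L,\ 0\le j<n}.$$
Let the columns of $S$ and $R$ be the $K$ leading left and right singular vectors in any SVD of $Y$. The estimates $\hat z_1,\dots,\hat z_K$, counted with multiplicity, are defined as follows.

* **ESPRIT** returns the eigenvalues of $S_\downarrow^\dagger S_\uparrow$. Here $\downarrow$ deletes the last row and $\uparrow$ deletes the first. We take $L\ge K+1$, as is implicit in [1], whose bound involves $V_{L-1}$.
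* **MP** forms the shifted $L\times n$ matrix $Y'=(\tilde x_{i+j+1})$ and the matrices $\Psi=S^*YR$ and $\Psi'=S^*Y'R$. It returns the eigenvalues in $\mathbb C\cup\{\infty\}$ of the pencil $\Psi'-\lambda\Psi$.

For both methods, put
$$\varepsilon=\sqrt{\min\{L,n\}}\,\|e\|,\qquad 
\gamma=\frac{\varepsilon}{\alpha_{\min}\,\sigma(V_L)\,\sigma(V_n)}.$$
The matching distance is $\operatorname{md}=\min_\pi\max_k|\hat z_{\pi(k)}-z_k|$, where $\pi$ runs over permutations. The chordal distance is
$$\chi(w,z)=\frac{|w-z|}{\sqrt{1+|w|^2}\sqrt{1+|z|^2}},\qquad \chi(\infty,z)=\frac1{\sqrt{1+|z|^2}}.$$
It never exceeds $1$.

**Theorem A** (Aubel–Bölcskei [1, Theorem 1]).

1. *(ESPRIT.) Let $\beta=\|V_L\|/\sigma(V_{L-1})$. If $\gamma<1/(1+\sqrt2\beta)$, then*
$$\operatorname{md}\le\frac{(2K-1)\sqrt2\,\beta\gamma}{1-(1+\sqrt2\beta)\gamma}\,\bigl(1+\kappa(V_L)\bigr)\kappa(V_L).$$

2. *(MP.) If $\gamma<1$ and the pencil is regular, then some permutation $\pi$ satisfies $\chi(\hat z_{\pi(k)},z_k)\le d$ for all $k$, where*
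$$d=\frac{(2K-1)\gamma}{\sqrt{1+A_{\min}^2}}\left[\frac{2\sqrt2}{1-\gamma}\,\frac{\alpha_{\max}}{\alpha_{\min}}\,\kappa(V_L)\kappa(V_n)+1+\frac{\sqrt2\gamma}{1-\gamma}\right].$$

In part 1, [1] also assumes that $S_\downarrow\Phi=S_\uparrow$ has an exact solution $\Phi$. We do not need this assumption.

We prove the following stronger statement.

**Theorem B.** *Define $\theta$ as follows.*

* *For ESPRIT, let $\theta=\sqrt2\,\gamma\,\sigma(V_L)/\sigma(V_{L-1})$, and assume $\theta<1$.*
* *For MP, assume $\gamma<1/\sqrt3$, and let $\theta=\gamma/\sqrt{1-2\gamma^2}$, so that $\theta<1$.*

*Then the method returns $K$ finite estimates, and*
$$\operatorname{md}\le(2K-1)\,\frac{2\theta}{1-\theta}.$$

## 2. Earlier proofs and what is new

**The original proof.** The paper [1] gives only an outline; Li, Liao and Fannjiang [9] refer to Aubel's thesis [2] for the proof. According to the outline, Wedin's theorem bounds the angle between the true and noisy signal subspaces. Part 1 then uses the Bauer–Fike theorem. Part 2 uses its generalization to pencils in the chordal metric [13, Theorem VI.2.7].

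**Later work on ESPRIT.** For undamped nodes, [9] improved the dependence on $\sigma(V_L)$. The simplest argument I know is that of Huang and Liu [8, Lemmas 2.3 and 2.4]. It is stated for undamped nodes and a restricted noise range, but it can be adapted to part 1. With $Y=V_LB+E$, it has two steps.

1. It shows that $V_L+ER(BR)^{-1}$ is a basis of the range of $S$ close to $V_L$. For this it uses Weyl's inequality to invert the matrix of leading singular values, proves a sin Θ estimate for $R$, and deduces a bound on $(BR)^{-1}$.
2. It shows that the ESPRIT matrix in this basis is a small perturbation of $Z$. This removes the condition number from the bound.

Huang and Liu do not treat MP.

**Other work on MP.** Moitra [11] and Chrétien and Tyagi [5] analyse a modified pencil for undamped nodes, using generalized eigenvalue perturbation theory. Their bounds also contain condition numbers and the ratio $\alpha_{\max}/\alpha_{\min}$. Segman, Sadka and Talmon [12] give a sufficient condition for a computed eigenvalue to be near some node, without a one-to-one matching.

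**What is new.**

* For ESPRIT, Lemma 1 below replaces the whole subspace perturbation step, whether that is Wedin's theorem or step 1 of Huang and Liu. The lemma has no smallness hypothesis. Our ESPRIT proof never uses the singular values or right singular vectors of $Y$.
* MP follows from the same two lemmas as ESPRIT, so it needs no separate perturbation theory.
* The MP bound is Euclidean and is free of the factor $\kappa(V_L)\kappa(V_n)\alpha_{\max}/\alpha_{\min}$. Regularity of the pencil is a conclusion of Theorem B. I know of no earlier bound of this form for MP.

**What is borrowed.** Lemma 2 is step 2 of Huang and Liu, stated so that it serves both methods. We include a proof of the classical matching argument [13, Theorem IV.3.3] on which that step relies. Our two changes of basis also occur in [8], for ESPRIT: $(BR)^{-1}$ in step 1, and $S^*V_L$ in an appendix on Gaussian noise, which also uses the optimality of the SVD. The pseudoinverse form of MP goes back to Hua and Sarkar [7].

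Lemma 1 with the constant $2$ is well known; see [10]. That constant is too large to give part 1 of Theorem A by our argument. I have not seen the sharp constant $\sqrt2$ stated, although so short an argument may have been noticed before.

## 3. Proof of Theorem B

Besides elementary linear algebra and the continuity of eigenvalues, we use only the Eckart–Young theorem [6]: *the truncated SVD $SS^*Y$ minimizes $\|Y-M\|_F$ over all matrices $M$ of rank at most $K$.*

**Lemma 1.** *Let $Y=X+E$ be any matrices with $\operatorname{rank}X\le K$. Let $S$ and $R$ hold $K$ leading left and right singular vectors of $Y$. Then*
$$\|(I-SS^*)X\|_F\le\sqrt2\,\|E\|_F,\qquad \|X(I-RR^*)\|_F\le\sqrt2\,\|E\|_F .$$

*Proof.* Let $\Pi=X^\dagger X$. This is an orthogonal projector of rank at most $K$, and $X=X\Pi=Y\Pi-E\Pi$. Comparing $SS^*Y$ with the competitor $Y\Pi$ gives
$$
\begin{aligned}
\|(I-SS^*)X\|_F&\le\|Y-SS^*Y\|_F+\|E\Pi\|_F\\
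&\le\|Y-Y\Pi\|_F+\|E\Pi\|_F\\
&=\|E(I-\Pi)\|_F+\|E\Pi\|_F\ \le\ \sqrt2\,\|E\|_F .
\end{aligned}
$$
The last step holds because the squares of the two terms sum to $\|E\|_F^2$. Taking adjoints gives the second inequality. ∎

**Lemma 2.** *Let $U,U',C\in\mathbb C^{m\times K}$ with $\operatorname{rank}C=K$. Suppose that some $T\in\mathbb C^{K\times K}$ and $0\le\theta<1$ satisfy*
$$\|UT-C\|_F\le\theta\,\sigma(C),\qquad \|U'T-CZ\|_F\le\theta\,\sigma(C).$$
*Then $U$ has rank $K$, and the eigenvalues of $U^\dagger U'$ can be matched one-to-one with $z_1,\dots,z_K$ within distance $(2K-1)\rho$, where $\rho=2\theta/(1-\theta)$.*

*Proof.* By the triangle inequality, $\|UTv\|\ge(1-\theta)\sigma(C)\|v\|$ for all $v$. Hence $U$ has rank $K$, the matrix $T$ is invertible, and $(UT)^\dagger=T^{-1}U^\dagger$ has norm at most $1/((1-\theta)\sigma(C))$. Therefore
$$T^{-1}(U^\dagger U')T=Z+H,\qquad H=(UT)^\dagger\bigl[(U'T-CZ)-(UT-C)Z\bigr].$$
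Since $\|Z\|\le1$, we get $\|H\|\le\|H\|_F\le\rho$.

If $(Z+tH)v=\lambda v$ with $\|v\|=1$ and $0\le t\le1$, then
$$\min_k|z_k-\lambda|\le\|(Z-\lambda I)v\|\le\rho.$$
So, as $t$ goes from $0$ to $1$, the eigenvalues move continuously within the union of the closed discs of radius $\rho$ about the nodes. A connected component made of $r$ discs therefore contains exactly $r$ eigenvalues of $Z+H$. Every point of that component is within $(2r-1)\rho$ of each of its $r$ centres. Match arbitrarily within each component. ∎

**Common setup.** Write $V=V_L$ and $B=\operatorname{diag}(\alpha_k)V_n^T$. Then $V^\dagger V=BB^\dagger=I$, and
$$Y=VB+E,\qquad\text{and for MP also}\qquad Y'=VZB+E',$$
where $E$ and $E'$ are Hankel matrices of the noise. Each $e_j$ occurs at most $\min\{L,n\}$ times in either of them, and $\sigma(B)\ge\alpha_{\min}\sigma(V_n)$. Thus
$$\|E\|_F,\ \|E'\|_F\ \le\ \varepsilon\ \le\ \gamma\,\sigma(V)\,\sigma(B).\tag{1}$$
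We apply Lemma 1 with $X=VB$.

**ESPRIT.** Take $T=S^*V$. Since $V=XB^\dagger$, Lemma 1 and (1) give
$$\|ST-V\|_F=\|(I-SS^*)XB^\dagger\|_F\le\sqrt2\,\gamma\,\sigma(V)=\theta\,\sigma(V_{L-1}).$$
Deleting a row does not increase the norm, and $V_\downarrow=V_{L-1}$, $V_\uparrow=V_{L-1}Z$. So Lemma 2 applies with $(U,U',C)=(S_\downarrow,S_\uparrow,V_{L-1})$. ∎

**MP.** Since $B=V^\dagger X$, Lemma 1 and (1) give $\|B(I-RR^*)\|\le\sqrt2\,\gamma\,\sigma(B)$. For every unit row vector $u$,
$$\|uBR\|^2=\|uB\|^2-\|uB(I-RR^*)\|^2\ge(1-2\gamma^2)\,\sigma(B)^2 .$$
So $T=(BR)^{-1}$ exists and $\|T\|\le 1/(\sqrt{1-2\gamma^2}\,\sigma(B))$. By (1), the matrices
$$YRT-V=ERT,\qquad Y'RT-VZ=E'RT$$
have Frobenius norm at most $\theta\,\sigma(V)$. So Lemma 2 applies with $(U,U',C)=(YR,Y'R,V)$.

In particular, $U=YR=S\Psi$ has rank $K$. Hence $\Psi$ is invertible and $U^\dagger U'=\Psi^{-1}\Psi'$. The eigenvalues of this matrix are the MP estimates. ∎

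## 4. Theorem B implies Theorem A

**Part 1.** We have $\theta=\sqrt2\beta\gamma/\kappa(V_L)\le\sqrt2\beta\gamma<1$. Therefore
$$\frac{2\theta}{1-\theta}\le\frac{2}{\kappa(V_L)}\cdot\frac{\sqrt2\,\beta\gamma}{1-(1+\sqrt2\beta)\gamma}.$$
Since $2/\kappa\le(1+\kappa)\kappa$ for $\kappa\ge1$, part 1 follows.

**Part 2.** If $d\ge1$ there is nothing to prove, because $\chi\le1$. Suppose $d<1$, and put $t=\gamma/(1-\gamma)$. The bracket in the definition of $d$ is at least $(1+2\sqrt2)/(1-\gamma)$, so
$$(2K-1)(1+2\sqrt2)\,t\le d\sqrt{1+A_{\min}^2}<\sqrt2 .$$
Hence $t<2/5$ and $\gamma<2/7$, and Theorem B applies. In this range $1-2\gamma^2\ge(1-\gamma)^2$, so $\theta\le t$. As $10/3<1+2\sqrt2$, we obtain
$$\operatorname{md}\le(2K-1)\frac{2t}{1-t}\le(2K-1)\frac{10}{3}\,t\le d\sqrt{1+A_{\min}^2}.\tag{2}$$
Finally, $\chi(w,z_k)\le|w-z_k|/\sqrt{1+A_{\min}^2}$ for every $w\in\mathbb C$. This completes the proof of Theorem A. ∎

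## 5. Remarks

**The Euclidean corollary of [1].** For $d<1/\sqrt2$, Corollary 1 of [1] bounds the MP error at $z_k$ by
$$\eta_k=\frac{d\sqrt{1-d^2}\,s_k}{1-d^2s_k}+\Bigl(1-\frac1{1-d^2s_k}\Bigr)|z_k|,\qquad s_k=1+|z_k|^2 .$$
Factoring $1-d^2s_k=(1-d^2)-d^2|z_k|^2$ and using Cauchy–Schwarz gives
$$\eta_k=\frac{d\,s_k}{\sqrt{1-d^2}+d|z_k|}\ge d\sqrt{s_k}\ge d\sqrt{1+A_{\min}^2}.$$
So that corollary also follows from (2).

**Lemma 1 is sharp.** Take $K=1$, $X=\operatorname{diag}(2,0)$, $Y=I$ and $S=R=(0,1)^T$. Both sides equal $2$.

**The factor $2K-1$.** If the nodes are more than $2\rho$ apart, the discs in Lemma 2 are disjoint and the factor becomes $1$. In general one can use a theorem of Sun [14]: if $Z$ is a normal $K\times K$ matrix and $H$ is arbitrary, the spectra of $Z$ and $Z+H$ can be matched with $\ell^2$ error at most $\sqrt K\|H\|_F$. We bounded $\|H\|_F$, so under the hypotheses of Theorem B,
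$$\min_\pi\Bigl(\sum_k|\hat z_{\pi(k)}-z_k|^2\Bigr)^{1/2}\le\sqrt K\,\frac{2\theta}{1-\theta}.$$

## Appendix. The Vandermonde estimate

Theorem A does not depend on this appendix, which reproves the second theorem of [1].

Let $N\ge K\ge2$ and $z_k=e^{-d_k+2\pi if_k}$, where $0\le d_k\le d_{\max}$ and frequencies are in units of the sampling frequency. Let $\Delta_{k\ell}$ be the distance from $f_k-f_\ell$ to $\mathbb Z$, and suppose $\delta=\min_{k\ne\ell}\Delta_{k\ell}>0$. Note that $\delta\le1/2$.

Put $\tau=d_{\max}(N-1)$. Theorem 2 of [1] states that if $\tau<1$ and $\delta>84/(\pi(N-1)(1-\tau))$, then
$$(N-1)(1-\tau)-\frac{84}{\pi\delta}\le\sigma(V_N)^2\le\|V_N\|^2\le N-1+\frac{84}{\pi\delta}.$$
Its bound on $\kappa(V_N)$ follows by division. The proof rests on the Montgomery–Vaaler extension of Hilbert's inequality; see also [3]. For undamped nodes, the Selberg–Moitra bound [11] has $1$ in place of $84/\pi$.

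The hypotheses above give $d_{\max}<1/(N-1)<\pi\delta/84<\delta/20$. Since $e^{-\tau}\ge1-\tau$, the next statement is stronger. Its proof uses Fejér-type averaging, a classical device for the large sieve [4].

**Proposition.** *If $d_{\max}\le\delta/20$, then*
$$Ne^{-\tau}-\frac2\delta\le\sigma(V_N)^2\le\|V_N\|^2\le N-1+\frac3\delta .$$

*Proof.* Let $m=\lceil1/\delta\rceil$. Then $m-1<1/\delta\le m\le3/(2\delta)$, and so $e^{2md_{\max}}\le e^{3/20}<6/5$.

For a unit vector $c\in\mathbb C^K$ and $j\in\mathbb Z$, put $p(j)=\sum_kc_kz_k^j$. Then $\|V_Nc\|^2=\sum_{j=0}^{N-1}|p(j)|^2$. For integers $1-m\le a\le0$ and $h\ge1$, average over $m$ consecutive windows of length $h$:
$$Q(c)=\frac1m\sum_{r=0}^{m-1}\sum_{s=0}^{h-1}|p(a+r+s)|^2=c^*Gc .$$
For $k\ne\ell$, put $q=\bar z_kz_\ell$. Then $|1-q|^2\ge4|q|\sin^2(\pi\Delta_{k\ell})\ge16|q|\Delta_{k\ell}^2$. Summing the two geometric series gives
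$$|G_{k\ell}|=\left|\frac{q^a(1-q^m)(1-q^h)}{m(1-q)^2}\right|\le\frac{|q|^{-m}}{4m\Delta_{k\ell}^2}\le\frac{3}{10m\Delta_{k\ell}^2}.$$
The frequencies are $\delta$-separated, so
$$\sum_{\ell\ne k}|G_{k\ell}|\le\frac3{10m}\cdot2\sum_{j\ge1}\frac1{(j\delta)^2}=\frac{\pi^2}{10m\delta^2}<\frac1\delta .$$
By Gershgorin's theorem for the Hermitian matrix $G$,
$$\min_kG_{kk}-\frac1\delta\le Q(c)\le\max_kG_{kk}+\frac1\delta,\qquad G_{kk}=\frac1m\sum_{r,s}e^{-2d_k(a+r+s)} .$$

*Upper bound.* Take $a=1-m$ and $h=N+m-1$. Every window contains $\{0,\dots,N-1\}$, so $\|V_Nc\|^2\le Q(c)$. In $G_{kk}$, each window has $N$ terms that are at most $1$ and $m-1$ further terms that are at most $6/5$. Hence
$$\|V_Nc\|^2\le N+\frac{11}{5\delta}\le N-1+\frac3\delta.$$

*Lower bound.* If $N<m$, the claimed bound is negative. Otherwise take $a=0$ and $h=N-m+1$. Every window lies in $\{0,\dots,N-1\}$, so $\|V_Nc\|^2\ge Q(c)$. The mean of $r+s$ is $(N-1)/2$, so convexity gives
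$$G_{kk}\ge he^{-\tau}\ge Ne^{-\tau}-1/\delta.$$
Hence $\|V_Nc\|^2\ge Ne^{-\tau}-2/\delta$. ∎
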